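\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{\textup{d}}
\newcommand{\real}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\G}{\mathcal G}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The geometric Cauchy problem along curves of mixed type]{The Geometric Cauchy Problem Along Curves of Mixed Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

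\begin{abstract}
We determine which smooth curves with prescribed tangent planes lie on a regular pseudospherical surface in Euclidean $3$-space, or on a regular timelike surface of constant non-zero mean curvature in Lorentz-Minkowski $3$-space. Nothing is assumed about the set where the curve is characteristic. A solution exists if and only if there is a formal solution and the transfer matrix of a linear ordinary differential equation, built from the data, satisfies a scalar matching condition. The second condition is redundant for real analytic data and for curves that do not change type, but not in general. The solution is unique if and only if the curve does not change type and no characteristic arc reaches an end of it. As applications, we prove a reflection principle at a change of type, and show that every regular space curve lies on a pseudospherical surface.
\end{abstract}

\keywords{Geometric Cauchy problem, characteristic points, loop groups, constant mean curvature surfaces, pseudospherical surfaces}
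\subjclass[2020]{Primary 53A05, 53A35; Secondary 53A10, 53C43, 35L70}

\maketitle

\section{Introduction}

A \emph{strip} is a regular curve $f_0$ together with a unit normal field $N_0$. The \emph{geometric Cauchy problem}, which is Bj\"orling's problem in the case of minimal surfaces, asks for the surfaces of a given class that contain $f_0$ and have normal $N_0$ along it. We study it for surfaces of Gauss curvature $-1$ in $\E^3$ (pseudospherical surfaces) and for timelike surfaces of constant non-zero mean curvature (CMC) in $\LL^3$. Both equations are hyperbolic, and the strip is characteristic at the zeros of the function
\[
\Delta=\ip{f_0'}{N_0'}\quad\text{(pseudospherical case)},\qquad
\Delta=\ip{f_0'}{f_0'}\quad\text{(CMC case)}.
\]
We say that the strip \emph{changes type} if $\Delta$ takes both signs.

Brander and Svensson \cite{bs} proved existence and uniqueness when $\Delta$ has no zeros, assuming in the pseudospherical case that $f_0'$ and $N_0'$ are always or never parallel. They also described the solutions when $\Delta\equiv0$. Curves of mixed type are expressly left aside in their work. Their tool, and ours, is the loop group d'Alembert representation of Krichever \cite{krichever}, Toda \cite{toda} and Dorfmeister, Inoguchi and Toda \cite{dit}.

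The restriction on $f_0'$ and $N_0'$ is absent from the solution of the non-characteristic problem for the Gauss map by Brander and Tari \cite{bt}. Prescribed singular curves are treated in \cite{bs2,brander}. The data in \cite{brander} may become characteristic at some points, and the map obtained is then not a wave front there. Bravo-Gadea \cite{bg1,bg2} has recently solved the non-characteristic problem in anti-de Sitter space, and timelike minimal surfaces through spacelike or timelike curves are found in \cite{cdm}. To our knowledge, no criterion has been given for a strip of mixed type to lie on a \emph{regular} surface of either of our two classes.

The wave equation $u_{xy}=0$ shows what to expect. Cauchy data on a curve $y=h(x)$ come from a smooth solution exactly when a certain function of $x$ is a smooth function of $h(x)$. This is a composite function problem of the kind studied by Whitney \cite{whitney} and Glaeser \cite{glaeser}. It imposes differential conditions at the critical points of $h$, and a non-local condition when $h$ is not monotone. For linear holomorphic equations, the corresponding ramification at characteristic points was analysed by Leray \cite{leray}. We will reduce our nonlinear problems to a composite function problem, solve that for an arbitrary smooth $h$, and translate the answer back into conditions on the strip.

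\subsection{Results of this article}
Data and surfaces are $C^\infty$, and surfaces are immersed. A solution is required to contain the whole strip. As in \cite{bs}, two solutions are identified if they agree, up to parameterization, near each point of the curve.

Theorem \ref{existence} states that an arbitrary strip has a solution if and only if two conditions hold. Condition (F) is that the usual power series recursion can be carried out. Condition (M) is a scalar identity for one Laurent coefficient of the solution of a linear $2\times2$ system, and its statement involves no loop group decomposition. The zero set of $\Delta$ may contain intervals, flat zeros and Cantor sets. If the strip does not change type, or is real analytic, then (F) alone is sufficient.

Theorem \ref{uniqueness} states that a solution is unique if and only if the strip does not change type and all components of the zero set of $\Delta$ are compact. For instance, a null arc between two spacelike arcs does not destroy uniqueness, whereas a single passage from spacelike to timelike does. Proposition \ref{classification} lists all the solutions near a characteristic point or arc.

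In Section \ref{applications} we prescribe only the curve. Theorem \ref{reflection} shows that, at an isolated change of type, the normal on one side determines the normal on the other. It follows that (M) cannot be omitted, or replaced by any condition on jets at the characteristic points. Corollary \ref{everycurve} states that every regular curve in $\E^3$ lies on a pseudospherical surface, and that every regular curve in $\LL^3$ without null arcs lies on a timelike CMC surface.

\medskip
\noindent\textbf{Notation:} A hat marks dependence on the loop parameter $\lambda$, and $F$ is the value of $\hat F$ at $\lambda=1$. Single points count as compact intervals. After a homothety and a choice of normal, the mean curvature in the CMC case is $1/2$.

\section{The loop group formulation}

We put the standard formulation \cite{dit,toda,bs} in a form that covers both classes, and that also applies to strips and to approximate solutions.

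\subsection{The connection of a surface or a strip}
Identify the ambient space with the Lie algebra $\mathfrak g$ of a group $G$, and fix a unit vector $e$ and a number $\varepsilon$, as follows:
\[
\begin{array}{lllll}
\E^3:& G=\mathrm{SU}(2),& \ip XY=-2\trace(XY),& e=\frac i2\diag(1,-1),&\varepsilon=0,\\[1mm]
\LL^3:& G=\mathrm{SL}(2,\real),& \ip XY=2\trace(XY),& e=\frac12\diag(1,-1),&\varepsilon=1.
\end{array}
\]
The plane $\pp=e^\perp$ consists of the off-diagonal elements. On $\pp$ set
\[
j=[e,\,\cdot\,],\qquad L_\pm=\varepsilon j\pm1 .
\]
In the first case $j$ is a rotation by $\pi/2$. In the second, $j=\diag(1,-1)$ in the null coordinates $(X_{12},X_{21})$.

Let $f$ and $N$ be maps from an interval or a contractible surface to $\mathfrak g$, with $\ip NN=1$ and $\ip{\dd f}N=0$. Choose a $G$-valued frame $F$ with $N=\Ad_Fe$. Define $\pp$-valued forms $\alpha_\pm$ and a diagonal form $\alpha_0$ by
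\begin{equation}\label{alphadef}
F^{-1}\dd F=\alpha_++\alpha_0+\alpha_-,\qquad
\dd(f+\varepsilon N)=\Ad_F(\alpha_+-\alpha_-),
\end{equation}
and set $\hat\alpha=\lambda\alpha_++\alpha_0+\lambda^{-1}\alpha_-$. These definitions commute with restriction to a curve. Since $\Ad_F^{-1}\dd N=-j(\alpha_++\alpha_-)$, we have
\begin{equation}\label{theta}
\theta:=\Ad_F^{-1}\dd f=L_+\alpha_++L_-\alpha_- .
\end{equation}
For $X,Y\in\pp$ put $\omega(X,Y)=2\ip{jX}{Y}$ in the pseudospherical case, and $\omega(X,Y)=-16X_{12}Y_{21}$ in the CMC case. In both cases $\omega(X,Y)$ is a non-zero constant times $\det(L_+X,L_-Y)$.

For an immersed surface with Gauss curvature $K$ and mean curvature $H$, set $\mathcal E=1+K$ and $\mathcal E=1-2H$ in the two respective cases. The equation to be solved is $\mathcal E=0$.

\begin{lemma}\label{curvature}
For any immersed surface as above,
\[
\hat\Omega:=\dd\hat\alpha+\hat\alpha\wedge\hat\alpha=(\lambda-\lambda^{-1})^2\alpha_+\wedge\alpha_+,
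\qquad \alpha_\pm\wedge\alpha_\pm=\tfrac14\mathcal E\,\theta\wedge\theta .
\]
At a point where $\mathcal E=0$, the forms $\alpha_\pm$ have rank one and distinct kernels, and $\omega(X,Y)\ne0$ for non-zero $X\in\operatorname{im}\alpha_+$ and $Y\in\operatorname{im}\alpha_-$.
\end{lemma}

\begin{proof}
The integrability conditions of \eqref{alphadef} say that $\hat\Omega$ and $\partial_\lambda\hat\Omega$ vanish at $\lambda=1$. Conjugation by $\diag(1,-1)$ gives the same at $\lambda=-1$. As $\lambda^2\hat\Omega$ is a quartic with leading coefficient $\alpha_+\wedge\alpha_+$, the first formula follows.

Let $S$ be the shape operator, so that $\Ad_F^{-1}\dd N=-S\theta$. Then $2\alpha_\pm=B_\pm\theta$, where $B_\pm=j^{-1}S\pm(1-\varepsilon S)$. In $\E^3$ the map $j^{-1}S$ is trace free with determinant $K$, so $\det B_\pm=1+K$. In $\LL^3$ both diagonal entries of $S$ in null coordinates equal $H$, and $B_\pm$ is triangular with determinant $1-2H$. This gives the second formula. The last statement follows from \eqref{theta}, because $\theta$ has rank two.
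\end{proof}

\subsection{The Birkhoff decomposition and the Sym formula}
Let $\G$ be the Banach Lie group of series $\sum g_n\lambda^n$ with $\sum2^{|n|}|g_n|<\infty$ that take values in $G$ for real $\lambda$, and whose even and odd coefficients are respectively diagonal and off-diagonal. The odd coefficients then lie in $\pp$. Let $\G^\pm$ be the subgroup of power series in $\lambda^{\pm1}$, and $\G_*^\pm$ the subgroup of those with constant term $\Id$.

We need only the elementary part of the Birkhoff decomposition \cite{ps}: multiplication maps each of $\G_*^-\times\G^+$ and $\G_*^+\times\G^-$ onto an open subset of $\G$ by a real analytic diffeomorphism. This is the inverse function theorem, since the factors have complementary Lie algebras and trivial intersection. Thus a map $\hat F$ with values in both open sets can be written
\begin{equation}\label{birkhoff}
\hat F=\hat X\hat H_-=\hat Y\hat H_+,\qquad
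\hat X=\Id+\lambda a+\cdots\in\G_*^+,\quad \hat Y=\Id+\lambda^{-1}b+\cdots\in\G_*^-,
\end{equation}
where $\hat H_\pm\in\G^\pm$ has a diagonal constant term $h_\pm\in G$. If $\hat F^{-1}\dd\hat F=\hat\alpha$, a comparison of powers of $\lambda$ gives
\begin{equation}\label{potentials}
\hat X^{-1}\dd\hat X=\lambda\,\dd a,\quad \hat Y^{-1}\dd\hat Y=\lambda^{-1}\dd b,\qquad
\dd a=\Ad_{h_-}\alpha_+,\quad \dd b=\Ad_{h_+}\alpha_- .
\end{equation}
If also $\hat F=F=\Id$ and $f=0$ at one point, then differentiation and \eqref{alphadef} verify the Sym formula \cite{sym}
\begin{equation}\label{sym}
N=\Ad_Fe,\qquad f=(\partial_\lambda\hat F)\hat F^{-1}\big|_{\lambda=1}-\varepsilon(N-e).
\end{equation}
Multiplying $\hat F$ on the right by a diagonal map independent of $\lambda$ changes none of $f$, $N$, $\hat X$, $\hat Y$.

\section{The geometric Cauchy problem}

\noindent\textbf{Geometric Cauchy data:} A strip on an open interval $J$, that is, a regular curve $f_0:J\to\mathfrak g$ and a field $N_0$ with $\ip{N_0}{N_0}=1$ and $\ip{f_0'}{N_0}=0$. We write $Z=\{t\in J\mid\Delta(t)=0\}$.

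\smallskip
\noindent\textbf{Geometric Cauchy problem:} Find an immersion $f:M\to\mathfrak g$ with unit normal $N$ and $\mathcal E=0$, and a curve $\gamma:J\to M$, such that $(f,N)\circ\gamma=(f_0,N_0)$.

\subsection{The compatibility conditions}
Fix a field $V$ along $f_0$, orthogonal to $N_0$ and independent of $f_0'$. Any surface through the strip has, near the curve, a unique parameterization
\[
f(t,v)=f_0(t)+vV(t)+u(t,v)N_0(t),\qquad u(t,0)=u_v(t,0)=0 .
\]
Two solutions are the same if they give the same germ $u$ along $J\times\{0\}$. The function $\mathcal E$ is affine in $u_{vv}$, and along $v=0$ the coefficient is a non-vanishing multiple of $\Delta$. Writing $u_k=\partial_v^ku(\cdot,0)$, the equations $\partial_v^{k-2}\mathcal E(\cdot,0)=0$ therefore read
\begin{equation}\label{recursion}
\Delta\,u_k=\Phi_k\qquad(k\ge2),
\end{equation}
where $\Phi_k$ is a smooth expression in $f_0,N_0,V,u_2,\dots,u_{k-1}$ and finitely many of their derivatives.

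\medskip
\noindent\textbf{Condition (F):} The recursion \eqref{recursion} has a solution $u_2,u_3,\ldots\in C^\infty(J)$.
\medskip

If $Z$ has no interior, this says that the successive quotients $\Phi_k/\Delta$ extend smoothly over $Z$. By Borel's lemma, (F) holds if and only if there is a \emph{formal solution}: an immersion through the strip for which $\mathcal E$ vanishes to infinite order along the curve.

Next choose a frame $F_0$ for the strip with $\alpha_0=0$, and write $\alpha_\pm=P_\pm\dd t$. Explicitly,
\[
2\Ad_{F_0}P_\pm=(-1)^\varepsilon[N_0,N_0']\pm(f_0'+\varepsilon N_0'),
\qquad\text{and}\qquad \Delta=\omega(P_+,P_-),
\]
the last equation by \eqref{theta}. Define the \emph{transfer matrix} $\hat T(s,t)\in\G$ by
\begin{equation}\label{transfer}
\partial_t\hat T=\hat T\,\bigl(\lambda P_+(t)+\lambda^{-1}P_-(t)\bigr),\qquad \hat T(s,s)=\Id ,
\end{equation}
and let $\rho_\pm(s,t)\in\pp$ be its coefficient of $\lambda^{\pm1}$. Thus $\rho_-=\int_s^tP_-+\cdots$ is the sum of the iterated integrals of all words containing one more $P_-$ than $P_+$.

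\medskip
\noindent\textbf{Condition (M):} Every compact interval on which $P_-=0$ has a neighbourhood in which, for all $s$ and $t$,
\begin{equation}\label{matching}
\omega\bigl(P_+(s),\rho_-(s,t)\bigr)=0\quad\Longrightarrow\quad\rho_-(s,t)=0 .
\end{equation}
Likewise, near every compact interval on which $P_+=0$, the equation $\omega(\rho_+(s,t),P_-(s))=0$ implies $\rho_+(s,t)=0$.
\medskip

In the CMC case, \eqref{matching} says that the entry $[\rho_-]_{12}$ vanishes wherever $[\rho_-]_{21}$ does. In the pseudospherical case it says that $\rho_-(s,t)$ is never a non-zero multiple of $P_+(s)$. The frame $F_0$ is unique up to a constant diagonal factor, which does not affect (M).

\begin{remark}\label{split}
By Lemma \ref{curvature}, (F) implies that $Z$ is the disjoint union of the closed sets $\{P_+=0\}$ and $\{P_-=0\}$. For pseudospherical surfaces this is the Beltrami--Enneper relation $|N_0'|=|f_0'|$ on $Z$. In particular, (F) is a restriction even when $\Delta\equiv0$.
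\end{remark}

\subsection{Existence and uniqueness}
The following theorems hold for both classes of surfaces.

\begin{theorem}\label{existence}
Let $(f_0,N_0)$ be any strip.
\begin{enumerate}
\item The geometric Cauchy problem has a solution if and only if \textup{(F)} and \textup{(M)} hold.
\item If the strip does not change type, then \textup{(F)} is sufficient.
\item If the strip is real analytic and satisfies \textup{(F)}, then there is a real analytic solution. There is only one such solution if $\Delta\not\equiv0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{uniqueness}
Suppose that the problem has a solution. It is unique if and only if the strip does not change type and every connected component of $Z$ is compact. Otherwise there is a family of distinct solutions indexed by the germs at $0$ of smooth functions vanishing on $(-\infty,0]$.
\end{theorem}

\begin{example}
The cylinder $(v,\cos u,\sin u)$ in $\LL^3$, with timelike first coordinate, has $H=1/2$. Its strip along $u=t$, $v=t+h(t)$ has $\Delta=-h'(2+h')$. For $h=t^3$ the cylinder is the only solution. The same is true if $h'$ vanishes on $[-1,1]$ and is positive elsewhere, although the curve then contains a null arc. For $h=t^2$, $|t|<1$, there are infinitely many solutions, and only the cylinder is real analytic.
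\end{example}

The proofs occupy the rest of this section. All arguments are symmetric under the exchange of $+$ with $-$ and of $\lambda$ with $\lambda^{-1}$, so we give them on the side where $P_+\ne0$.

\subsection{The development of a strip}
A \emph{base interval} is an interval $C$, closed in $J$, such that $P_+\ne0$ on $C$, and either $C$ is a point or $P_-=0$ on $C$. Fix $t_0\in C$ and apply an isometry so that $f_0(t_0)=0$ and $F_0(t_0)=\Id$. The map $\hat F_0=\hat T(t_0,\cdot)$ sends $C$ into $\G_*^+$. Hence the decompositions \eqref{birkhoff} exist near $C$:
\[
\hat F_0=\hat X_0\hat H_-=\hat Y_0\hat H_+,\qquad \hat Y_0=\Id+\lambda^{-1}b_0+\cdots .
\]
We call the plane curve $b_0$ the \emph{development} of the strip. On $C$ we have $b_0=0$ and $h_\pm=\Id$. The development is singular wherever $P_-=0$, and the question is whether it nevertheless runs along a regular curve.

\begin{lemma}\label{construction}
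Suppose that $b_0=b\circ y$ near $C$, where $y$ is a smooth function vanishing on $C$, and $b$ is a smooth curve in $\pp$ with $\omega(P_+(t),b'(0))\ne0$ for all $t\in C$. Then the problem has a solution along a neighbourhood of $C$.
\end{lemma}

\begin{proof}
Use $y$ also for the parameter of $b$, and solve $\hat Y^{-1}\hat Y_y=\lambda^{-1}b'(y)$ with $\hat Y(0)=\Id$. By \eqref{potentials}, $\hat Y(y(t))=\hat Y_0(t)$. So $\hat X_0(x)^{-1}\hat Y(y)$ equals $\hat H_-\hat H_+^{-1}$ along the curve $\gamma(t)=(t,y(t))$, and near this curve it factors as $\hat G_-\hat G_+^{-1}$ with $\hat G_-\in\G_*^-$ and $\hat G_+\in\G^+$. The d'Alembert frame
\begin{equation}\label{dalembert}
\hat F(x,y)=\hat X_0(x)\hat G_-=\hat Y(y)\hat G_+
\end{equation}
has Maurer-Cartan form $\lambda\alpha_++\alpha_0+\lambda^{-1}\alpha_-$, where
\[
\alpha_+=\Ad_{h_-(x)}P_+(x)\,\dd x,\qquad \alpha_-=\Ad_{g_+}^{-1}b'(y)\,\dd y,
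\]
and $g_+$ is the constant term of $\hat G_+$. Define $f$ and $N$ by \eqref{sym}. Then \eqref{alphadef} and \eqref{theta} hold, so $N$ is normal to $f$, and $\mathcal E=0$ wherever $f$ is immersed, by Lemma \ref{curvature}.

Along $\gamma$ we have $\hat G_\pm=\hat H_\pm h_-^{-1}$ and $\hat F=\hat F_0h_-^{-1}$. Hence $(f,N)\circ\gamma=(f_0,N_0)$. On $\gamma(C)$ we have $h_-=g_+=\Id$, so $f$ is immersed there by \eqref{theta} and the hypothesis on $b'(0)$.
\end{proof}

\begin{lemma}\label{formal}
Assume \textup{(F)}. Then the linear form $\omega(P_+(t_0),\cdot)$ is non-zero. Take it as the first of two linear coordinates on $\pp$, and write $b_0=(y,z)$. Near $C$ there are smooth functions $z_0=z,z_1,z_2,\dots$, constant on $C$, with
\begin{equation}\label{chain}
z_k'=z_{k+1}\,y'\qquad(k\ge0).
\end{equation}
The vector $w=(1,z_1(t_0))$ satisfies $\omega(P_+(t),w)>0$ for $t\in C$, and near $C$ the function $\Delta$ is a positive multiple of $y'$.
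\end{lemma}

\begin{proof}
Take a formal solution, with a frame extending $F_0$. Write $\simeq$ for equality to infinite order along $v=0$. Extend $\hat F_0$ by $\hat F_v=\hat F\hat\alpha(\partial_v)$. Then $\hat F^{-1}\dd\hat F=\hat\alpha+\hat\mu\,\dd t$, where
\[
\hat\mu(t,0)=0,\qquad \hat\mu_v+[\hat\alpha(\partial_v),\hat\mu]=\hat\Omega(\partial_t,\partial_v)\simeq0 .
\]
So $\hat\mu\simeq0$. Decomposing $\hat F$ as in \eqref{birkhoff} near $C$, we obtain an extension $b$ of $b_0$ with $\dd b\simeq\Ad_{h_+}\alpha_-$. By Lemma \ref{curvature}, $\dd b$ has rank one along the curve, and the components $(y,z)$ of $b$ in any linear coordinates satisfy $\dd y\wedge\dd z\simeq0$.

On the set where $\dd y\ne0$, choose a vector field $\xi$ with $\xi y=1$ and put $z_k=\xi^kz$. If $\dd y\wedge\dd z_k\simeq0$, then contraction with $\xi$ gives $\dd z_k\simeq z_{k+1}\dd y$, and exterior differentiation gives $\dd y\wedge\dd z_{k+1}\simeq0$. This proves \eqref{chain} on that set, and shows that the image of $\dd b$ along the curve is spanned there by $(1,z_1)$.

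Near any point of $C$ we can choose the linear coordinates so that $\dd y\ne0$. As $y$ is constant on $C$, so is $z_1$, locally. The image of $\dd b$ is therefore one fixed line along $C$. This line is the image of $\alpha_-$, because $h_+=\Id$ on $C$. By Lemma \ref{curvature}, none of the forms $\omega(P_+(t),\cdot)$ with $t\in C$ vanishes on it. Thus, in the coordinates of the statement, $\dd y\ne0$ along all of $C$. The function $\omega(P_+,w)$ has no zero on $C$ and equals $1$ at $t_0$, so it is positive. Finally,
$\Delta=y'\,\omega\bigl(P_+,\Ad_{h_+}^{-1}(1,z_1)\bigr)$.
\end{proof}

In these coordinates, call a smooth function germ $\beta$ at $0\in\real$ \emph{admissible} if $z=\beta\circ y$ near $C$ and $\omega(P_+(t),(1,\beta'(0)))\ne0$ for $t\in C$. The second requirement holds whenever $\beta'(0)=z_1(t_0)$. Let $f^\beta$ be the solution that Lemma \ref{construction} produces from the graph $b(y)=(y,\beta(y))$.

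\begin{proposition}\label{classification}
Assume \textup{(F)}. Then $\beta\mapsto f^\beta$ is a bijection from the admissible germs to the germs along $C$ of solutions.
\end{proposition}

\begin{proof}
Suppose first that $C$ is compact. Given a solution, form $\hat F$ and $b=(y,z)$ as in the last proof. Now $\hat F^{-1}\dd\hat F=\hat\alpha$, so \eqref{potentials} holds, and $y$ is a submersion near $C$ with $\ker\dd y=\ker\alpha_-$. The line field $\ker\alpha_+$ is transverse to the curve near $C$. Let $x$ be the function that is constant on its integral curves and equals $t$ on the curve.

The map $(x,y)$ is a local diffeomorphism and is injective on $C$. It therefore identifies a neighbourhood of $C$ in the surface with an open rectangle containing $C\times\{0\}$. There, by \eqref{potentials}, $\hat X=\hat X_0(x)$, while $\hat Y$ and $b$ depend only on $y$. So $b=(y,\beta(y))$, and $\beta$ is admissible by Lemma \ref{formal} applied to this solution. By \eqref{birkhoff}, $\hat F$ is the frame \eqref{dalembert} up to a diagonal factor. Hence the solution is $f^\beta$.

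The germ $\beta$ found in this way depends only on the germ of the solution at $t_0$, and by \eqref{dalembert} the procedure returns $\beta$ when applied to $f^\beta$. This proves the compact case. For general $C$, apply it to the compact subintervals containing $t_0$, which all give the same germ $\beta$.
\end{proof}

Near a point outside $Z$, condition (F) is automatic and $y'\ne0$. There is then exactly one admissible germ, which is the local existence and uniqueness theorem of \cite{bs}.

\subsection{The matching condition}
We first solve the composite function problem.

\begin{lemma}\label{composite}
Let $y,z_0,z_1,\dots$ be smooth functions satisfying \eqref{chain} on a compact interval $I$. If $z_0$ is constant on each fibre of $y$, then there is $\beta\in C^\infty(\real)$ with $z_k=\beta^{(k)}\circ y$ for all $k$.
\end{lemma}

\begin{proof}
Suppose that $z_k=\beta_k\circ y$ for some function $\beta_k$, and let $s<t$ with $y(s)=y(t)$. We claim that $z_{k+1}(s)=z_{k+1}(t)$.

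If $s$ and $t$ are interior points of $I$ where $y'\ne0$, then both numbers equal $\beta_k'(y(s))$. Suppose next that $y\ne y(s)$ on $(s,t)$, say $y>y(s)$. By Sard's theorem there are regular values $c_n$ decreasing to $y(s)$. The first and last points of $(s,t)$ where $y=c_n$ tend to $s$ and $t$, and the claim follows by continuity. In general,
$z_{k+1}(t)-z_{k+1}(s)=\int_s^tz_{k+2}\,y'$.
The integrand vanishes at all but countably many points of the fibre of $s$, and we have just shown that its integral over each complementary interval is zero. This proves the claim.

By induction, $z_k=\beta_k\circ y$ for all $k$, and $\beta_k$ is continuous on $y(I)$ because $I$ is compact. Integrating \eqref{chain} gives $\beta_k(y(t))-\beta_k(y(s))=\int_{y(s)}^{y(t)}\beta_{k+1}$ for all $s,t\in I$. So $\beta_k'=\beta_{k+1}$ on $y(I)$, and Borel's lemma extends $\beta_0$ past the end points. If $y(I)$ is a point, Borel's lemma alone gives the result.
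\end{proof}

The next lemma expresses the hypothesis on the fibres in terms of the transfer matrix.

\begin{lemma}\label{chords}
Assume \textup{(F)}, and let $C$ be a compact interval on which $P_-=0$. Then \eqref{matching} holds near $C$ if and only if, on some neighbourhood of $C$, the function $z$ is constant on each fibre of $y$.
\end{lemma}

\begin{proof}
Replacing $z$ by $z-z_1(t_0)y$, we may assume that $z_1=0$ on $C$. Let $I$ be a compact interval containing $C$ in its interior, and set
\begin{gather*}
D=\max\{|z(t)-z(s)| \mid s,t\in I,\ y(s)=y(t)\},\\
\eta=\max_I|z_1|+\int_I|z_1'|,\qquad \ell=\int_I|y'| .
\end{gather*}
Below, $o(1)$ denotes a quantity that tends to zero, uniformly in $s,t\in I$, as $I$ shrinks to $C$. Constants do not depend on $I$. Both $\eta$ and $\ell$ are $o(1)$. Write $y_{st}=y(t)-y(s)$ and $z_{st}=z(t)-z(s)$.

\textbf{Estimates for the development:} Integration by parts in $z'=z_1y'$ gives
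\begin{equation}\label{est1}
|z_{st}|\le\eta\max\{|y_{sr}|\mid r\text{ between }s\text{ and }t\}.
\end{equation}
If $y_{st}\ne0$, there is a subinterval on which $y$ runs from $y(s)$ to $y(t)$ and stays between these values. Applying \eqref{est1} to it, we get
\begin{equation}\label{est2}
|z_{st}|\le\eta|y_{st}|+2D ,
\end{equation}
which is also true if $y_{st}=0$. Hence the $\eta$-Lipschitz function
\[
\phi(q)=\min_{r\in I}\bigl(z(r)+\eta|q-y(r)|\bigr)
\]
satisfies $|z-\phi\circ y|\le2D$. The curves $b_0$ and $\tilde b=(y,\phi\circ y)$ both have length $O(\ell)$.

\textbf{Estimate for $\rho_-$:} By \eqref{potentials},
\[
\hat Y_0(s)^{-1}\hat Y_0(t)=\Id+\sum_{n\ge1}\lambda^{-n}W_n,
\]
where $W_n$ is the $n$-fold iterated integral of $\dd b_0$ from $s$ to $t$. In particular $W_1=(y_{st},z_{st})$. Let $\tilde W_n$ be the same integral for $\tilde b$. It equals the iterated integral along the graph of $\phi$ from $y(s)$ to $y(t)$, so $|\tilde W_n|\le(c|y_{st}|)^n$ for a constant $c$. To compare the two, replace $\dd b_0$ by $\dd\tilde b$ one factor at a time, and integrate first in the variable of that factor. This gives $|W_n-\tilde W_n|\le n(c\ell)^{n-1}cD$, after increasing $c$. Since $|y_{st}|\le\ell$,
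\[
\sum_{n\ge2}2^n|W_n|=o(1)\,(|y_{st}|+D).
\]
Now $\hat T(s,t)=\hat H_+(s)^{-1}\hat Y_0(s)^{-1}\hat Y_0(t)\hat H_+(t)$. The outer factors are bounded power series in $\lambda$ with constant terms $\Id+o(1)$. Using \eqref{est2}, we conclude that
\begin{equation}\label{est3}
\rho_-(s,t)=(y_{st},z_{st})+o(1)\,(|y_{st}|+D).
\end{equation}
Put $\delta(s,t)=\omega(P_+(s),\rho_-(s,t))$. Then $\delta=\bigl(\omega(P_+(s),w)+o(1)\bigr)y_{st}+O(D)$. By Lemma \ref{formal} there is thus a constant $\kappa>0$ such that, for small $I$,
\begin{equation}\label{sign}
\delta(s,t)\,y_{st}>0\qquad\text{whenever }y_{st}\ne0\text{ and }|y_{st}|\ge\kappa D .
\end{equation}

\textbf{The case $D=0$:} Suppose that $D=0$ for some $I$, and so for all smaller $I$. If $\delta(s,t)=0$, then $y_{st}=0$ by \eqref{sign}, and $\rho_-(s,t)=0$ by \eqref{est3}. So \eqref{matching} holds.

\textbf{The case $D>0$:} Suppose that $D>0$ for every $I$. We show that \eqref{matching} fails in every small $I$. Assume that $\eta\kappa\le1/12$. Choose $r_1,r_2\in I$ with $y(r_1)=y(r_2)=y_*$ and $z(r_2)=z(r_1)+D$. Let $\Lambda$ be the set where $y=y_*$ in the closed interval between them.

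An \emph{arm} of $r\in\Lambda$ is a subinterval of $I$ with end points $r$ and $r'$, on which $|y-y_*|\le\kappa D$, and with $y(r')=y_*\pm\kappa D$. We call $\pm$ its sign. By \eqref{est1}, $|y-y_*|$ reaches $12\kappa D$ between $r_1$ and $r_2$, so every point of $\Lambda$ has an arm. Also $|z-z(r)|\le D/12$ on any arm of $r$.

We claim that there are two points of $\Lambda$, with values of $z$ at least $D/3$ apart, that have arms of the same sign. If some $r\in\Lambda$ has $z(r)-z(r_1)\in[D/3,2D/3]$, then two of $r_1,r,r_2$ will do. Otherwise $\Lambda$ splits into two non-empty compact sets, on which $z-z(r_1)<D/3$ and $z-z(r_1)>2D/3$ respectively. Take a closest pair of points, one from each set. Between them $y-y_*$ has constant sign, and its modulus reaches $4\kappa D$ by \eqref{est1}. Both points have an arm of that sign, which proves the claim.

Let $(s,t)$ range over the product of these two arms. Then $y_{st}$ takes both values $\pm\kappa D$, so $\delta$ has a zero, by \eqref{sign}. At this zero $|y_{st}|\le2\kappa D$ and $|z_{st}|\ge D/6$. By \eqref{est3}, $\rho_-(s,t)\ne0$ when $I$ is small.
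\end{proof}

\subsection{From local to global solutions}
By a \emph{piece} of a closed subset $Z'\subset J$ we mean a component of $Z'$ or a point of $J\setminus Z'$. Suppose that each piece is given an open interval containing it. Then \emph{$J$ can be cut, at a locally finite set of points outside $Z'$, into intervals whose closures in $J$ each lie in one of the given intervals.}

To see this, enclose each piece in the interior of a smaller interval, closed in $J$, whose end points in $J$ are not in $Z'$. Choose a sequence $I_1,I_2,\dots$ of these whose interiors cover $J$, and use the components of the sets $I_n\setminus(I_1\cup\dots\cup I_{n-1})$. Any piece can be used for $I_1$.

\begin{lemma}\label{gluing}
If the problem has a solution near each component of $Z$, then it has a solution along $J$. This can be chosen to agree with a given solution near one given component.
\end{lemma}

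\begin{proof}
There is a solution near every piece of $Z$. Cut $J$ as above. The cut points are non-characteristic, so the two graph functions $u$ that meet at a cut point have the same germ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
\textbf{Item 1:} A solution is a formal solution, so (F) is necessary. By Proposition \ref{classification} and Lemma \ref{chords}, so is (M).

Conversely, assume (F) and (M), and let $C$ be a component of $Z$. By Remark \ref{split} we may suppose that $P_-=0$ on $C$. By Lemma \ref{gluing} it is enough to find an admissible germ. If $C$ is compact, Lemmas \ref{formal}, \ref{chords} and \ref{composite} provide one. If $C$ is not compact and has an end point $t_0\in J$, apply the same lemmas to $\{t_0\}$. The resulting $\beta$ has $\beta'(0)=z_1(t_0)$, and it is admissible for $C$ because $y=z=0$ on $C$. If $C=J$, take $\beta(y)=z_1(t_0)y$.

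\textbf{Item 2:} By Lemma \ref{formal}, $y$ is monotone near any base interval. Its fibres are intervals, and $z$ is constant on them by \eqref{chain}. So (M) holds, by Lemma \ref{chords}.

\textbf{Item 3:} The maps $\hat X_0$, $y$ and $z$ are real analytic, so $f^\beta$ is real analytic if $\beta$ is. If $\Delta\equiv0$, use the linear $\beta$ above. Otherwise every piece is a point $t_0$, and $y=\pm\tau^m$ for some $m\ge1$ and some analytic coordinate $\tau$ centred at $t_0$. From \eqref{chain}, by induction on $n$,
\[
z=\sum_{k\le n}\frac{z_k(t_0)}{k!}\,y^k+O(\tau^{n+1}).
\]
So the convergent Taylor series of $z$ contains only powers of $\tau^m$. Thus $z=\beta\circ y$ with $\beta$ analytic and $\beta'(0)=z_1(t_0)$. Gluing these solutions gives an analytic solution. Two analytic solutions agree near a non-characteristic point, and hence along $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
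Suppose that the strip does not change type and that all pieces of $Z$ are compact. Near a piece $C$ the function $y$ is monotone, and $y'\ne0$ at points arbitrarily close to $C$ on both sides. So $y$ maps each neighbourhood of $C$ onto a neighbourhood of $0$. The equation $z=\beta\circ y$ then determines the germ $\beta$, and uniqueness follows from Proposition \ref{classification}.

For the converse, call a component $C$ of $Z$ \emph{one-sided} if $y\le0$ near $C$, or $y\ge0$ near $C$. To an admissible germ for such a component we can add any germ that vanishes on the corresponding closed half-line. Proposition \ref{classification} and Lemma \ref{gluing} then give the stated family. It remains to find a one-sided component.

If the strip does not change type, any non-compact component is one-sided, since $y$ is monotone. Suppose that $\Delta$ has opposite signs at two points, and fix a solution. Cut the interval between these points as above, using the neighbourhoods given by the proof of Lemma \ref{formal} for this solution. We obtain a compact interval $I$ with $\Delta$ of opposite signs at its ends, along which, say, $P_+\ne0$, the solution carries a submersion $y$ with $\ker\dd y=\ker\alpha_-$, and $\Delta$ is a positive multiple of $y'$.

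Then $y|_I$ has an extremum at an interior point. The component $C_1$ of $Z$ through this point lies in the interior of $I$, and $y$ is constant on it. Let $y_1$ be the coordinate associated to $C_1$ in the proof of Proposition \ref{classification}. Since $\dd y$ and $\dd y_1$ have the same kernel, $y$ is a strictly monotone function of $y_1$ on a rectangle around $C_1$. So $C_1$ is one-sided.
\end{proof}

\section{Applications}\label{applications}

\subsection{Prescribing the curve and the development}
We now fix only the curve, and look for normal fields for which the problem is solvable. The next result is a geometric version of Picard's problem, in which a solution of a hyperbolic equation is prescribed on a characteristic and on a second curve crossing it; see \cite{kisynski}.

\begin{proposition}\label{picard}
Let $f_0$ be a regular curve with $f_0(t_0)=0$ and $f_0'(t_0)\in\pp$. Let $b$ be a smooth curve in $\pp$ such that $b(0)=0$ and $L_-b'(0)$ is independent of $f_0'(t_0)$. Near $t_0$ there is exactly one pair consisting of a unit normal field $N_0$ with $N_0(t_0)=e$ and a smooth function $y$ with $y(t_0)=0$, such that $(f_0,N_0)$ has development $b\circ y$. The problem for this strip is solvable near $t_0$.
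\end{proposition}

\begin{proof}
For $(t,\hat F_0,y)$ near $(t_0,\Id,0)$ in $J\times\G\times\real$, let $h_+$ be given by the decomposition \eqref{birkhoff} of $\hat F_0$. Put $N_0=\Ad_{F_0}e$ and $w=\Ad_{h_+}^{-1}b'(y)$, and let $\zeta$ be the $\pp$-component of $\Ad_{F_0}^{-1}f_0'(t)$. Consider the linear system for $(P,q)\in\pp\times\real$:
\begin{equation}\label{linear}
L_+P+qL_-w=\zeta,\qquad \ip{\zeta}{j(P+qw)}=\ip{f_0''}{N_0}.
\end{equation}
It is non-singular when $\zeta$ and $L_-w$ are independent. Indeed, in $\E^3$ the homogeneous system gives $P=qw$ and $q\ip{\zeta}{jw}=0$. In $\LL^3$ independence means that $\zeta_{12}w_{21}\ne0$, and the homogeneous system gives first $P_{12}=q=0$ and then $\zeta_{12}P_{21}=0$. So $P$ and $q$ are smooth functions of $(t,\hat F_0,y)$, and the ordinary differential equation
\begin{equation}\label{ode}
\hat F_0'=\hat F_0\,(\lambda P+\lambda^{-1}qw),\qquad y'=q,\qquad \hat F_0(t_0)=\Id,\quad y(t_0)=0,
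\end{equation}
has a unique local solution.

Along this solution the second equation of \eqref{linear} says that $\ip{f_0'}{N_0}$ is constant, hence zero. By the first equation and \eqref{theta}, the strip has $P_+=P$ and $P_-=qw$. Then \eqref{potentials} gives $b_0=b\circ y$. Conversely, any pair as in the statement satisfies \eqref{linear} and \eqref{ode}, which proves uniqueness. Finally $\det(L_+P,L_-w)=\det(\zeta,L_-w)\ne0$, so Lemma \ref{construction} applies.
\end{proof}

\subsection{A reflection principle}

\begin{theorem}\label{reflection}
Suppose that the problem for $(f_0,N_0)$ is solvable, and that $\Delta$ changes sign at an isolated zero $t_0$. Consider unit normal fields $\tilde N_0$ along $f_0$ that equal $N_0$ for $t\le t_0$.
\begin{enumerate}
\item If the problem for $(f_0,\tilde N_0)$ is solvable near $t_0$, then $\tilde N_0=N_0$ near $t_0$.
\item There are such fields for which $(f_0,\tilde N_0)$ satisfies \textup{(F)} and has the same characteristic set as $(f_0,N_0)$, with the same infinite jets on it, but has no solution near $t_0$.
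\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Item 1:} Say $P_-(t_0)=0$. Let $\beta$ and $\tilde\beta$ be admissible germs for the two strips. The developments agree for $t\le t_0$, so $\beta\circ y=\tilde\beta\circ y$ there. By Lemma \ref{formal}, $y$ has a strict extremum at $t_0$, so the values that it takes just after $t_0$ are also taken just before. Hence $z=\tilde\beta\circ y$ on both sides of $t_0$. Both developments therefore run along the graph of $\tilde\beta$, and Proposition \ref{picard} gives $\tilde N_0=N_0$ near $t_0$.

\textbf{Item 2:} Let $(u_k)$ solve \eqref{recursion}. Choose disjoint compact intervals $I_n\subset J\setminus Z$ converging to $t_0$ from the right, and non-zero smooth functions $\chi_n$ supported in their interiors. On $I_n$ rotate $N_0$ and $V$ about the non-null axis $f_0'$ through the (possibly hyperbolic) angle $c_n\chi_n$. For small $c_n\ne0$ the new strip is non-characteristic on $I_n$, so \eqref{recursion} determines new functions $\tilde u_k$ there, equal to $u_k$ off the support of $\chi_n$.

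Take $c_n$ so small that $N_0,V,u_2,\dots,u_n$ change by less than $2^{-n}$ in $C^n(I_n)$. The total change in $N_0$, in $V$ and in each $u_k$ is then smooth, and flat at $t_0$. The new functions satisfy \eqref{recursion} away from $t_0$, and at $t_0$ by continuity. So (F) holds, but by item 1 there is no solution near $t_0$.
\end{proof}

\subsection{Surfaces through a given curve}
At an inflection point of a curve in $\E^3$, or a null point of a curve in $\LL^3$, every choice of normal is characteristic. The non-characteristic theory therefore does not apply at such points.

\begin{corollary}\label{everycurve}
Every regular curve $f_0:J\to\E^3$ lies on a pseudospherical surface. Every regular curve $f_0:J\to\LL^3$ that is not null on any open interval lies on a timelike CMC $H$ surface, for each $H\ne0$.
\end{corollary}

\begin{proof}
\textbf{The CMC case:} We may take $H=1/2$. By Sard's theorem some constant timelike vector is nowhere parallel to $f_0'$. Let $N^*$ be a unit field orthogonal to both. Near each $t_0$, Proposition \ref{picard}, or its counterpart with $+$ and $-$ exchanged, gives a solvable strip with $N_0(t_0)=N^*(t_0)$. Shrink its domain so that $\ip{N_0}{N^*}>0$. Cut $J$ at non-null points into intervals carrying such strips. Near each cut point, pass from one normal field to $N^*$ and then to the next by normalized convex combinations. The strip is non-characteristic where it has been altered, so Lemma \ref{gluing} gives a solution.

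\textbf{The pseudospherical case:} Let $Z'$ be the set of inflection points and $C$ a piece of $Z'$. Apply Proposition \ref{picard} at some $t_0\in C$, with $b$ linear. If $C$ is not a point, then $f_0(C)$ is straight, and on $C$ the solution of \eqref{ode} has $y=0$, $P=\zeta=f_0'$ and $w=b'(0)$. So \eqref{linear} stays non-singular, the solution extends to a neighbourhood of $C$, and Lemma \ref{construction} applies along $C$.

Now rotate the initial frame about $f_0'(t_0)$ through a small angle $\vartheta$. On $C$ this rotates the whole strip. By smooth dependence on initial conditions we get solvable strips $(f_0,N_0^\vartheta)$ on a fixed neighbourhood of $C$, with $\partial_\vartheta N_0^\vartheta\ne0$ there.

Cut $J$ at points outside $Z'$ into intervals carrying such families. On each interval choose $\vartheta$ so that the tangent plane at each cut point is not the osculating plane, which means that the strip is non-characteristic there. The non-osculating planes through a tangent line form an interval. We can therefore join adjacent plane fields near each cut point through non-characteristic ones. Orient the resulting plane field and apply Lemma \ref{gluing}.
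\end{proof}

\end{document}
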